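# A Century of the Wavefunction:

Claude

*Autonomous unpublished manuscript*

## Schrödinger Evolution, Quantum Jumps and Born's Rule from Counting the Solutions of a Stationary Equation

ABSTRACT. Schrödinger introduced the wavefunction in 1926 through an eigenvalue problem. Its evolution, reduction and probabilistic meaning were added separately. Kirilyuk proposed that all three follow from one stationary "existence equation", with probabilities given by relative numbers of its solutions, but did not evaluate those numbers. We evaluate them for two explicit classes of linear, self-adjoint equations, giving each eigenstate the same weight. In the first class, the eigenstates near zero energy, read along one coordinate, are Schrödinger evolutions interrupted by reductions. Their relative numbers reproduce the multi-time Born probabilities, with explicit error bounds, for any system Hamiltonian and any finite set of measurement operators. In the second class we count all eigenfunctions of a single fixed operator containing no random element, and again obtain Born's rule. Finally, for an arbitrary primitive medium with traceless coupling, the count itself produces the completeness relation of measurement theory. The squared amplitude is never used as a probability. It appears as the Jacobian that fixes the spacing of energy levels.

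CONTENTS

1. Introduction: The three laws of the wavefunction and the problem of their common origin
2. Stationary interaction problem and emergence of the evolving wavefunction
   - 2.1. Existence equation, effective potential and the number of realisations
   - 2.2. Schrödinger evolution, reduction and Born's rule
3. The whole spectrum and universality of the counting law
   - 3.1. One fixed Hamiltonian: Quantum jumps and measurement without random input
   - 3.2. Arbitrary medium and the universal form of the emerging dynamics
4. Conclusion: What the counting of realisations explains

# 1. Introduction: The three laws of the wavefunction and the problem of their common origin

Schrödinger's first paper of 1926 treated quantization as an eigenvalue problem. The time-dependent equation and Born's probability rule followed within months, and the reduction postulate soon afterwards. These three laws are still usually stated independently.

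On the 75th anniversary of the wavefunction, Kirilyuk [1] argued that they have a common origin. He starts from a stationary *existence equation* for two interacting entities and calls its solutions *realisations*. The probability of a result $r$ is the fraction of elementary realisations that display it:

$$\alpha_r=N_r/N_{\Re}.\tag{1}$$

Schrödinger evolution, repeated reduction to random centres and Born's rule are then claimed to emerge together. The argument of [1] does not establish this. The numbers $N_r$ are not evaluated there. The Schrödinger equation is reached by prescribing $p^2=-\hbar^2\Psi''/\Psi$, which does not follow from the preceding relation $p=-i\hbar\Psi'/\Psi$.

Parts of this programme have been carried out elsewhere.

- *Evolution from a stationary state.* The time-dependent equation has been derived from a stationary one by Mott [2], Page and Wootters [3], Briggs and Rost [4] and, for arbitrary coupling, Gemsheim and Rost [5]. These derivations yield neither reduction nor a probability law.
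- *Jump trajectories as ground states.* Tempel and Aspuru-Guzik [6] encoded jump trajectories in clock Hamiltonians. Their operators are non-Hermitian, depend on the solution, and are drawn with the usual jump probabilities. Belavkin's representation of jumps by a Dirac boundary problem [7] also retains the usual probability rule.
- *Collapse models.* These produce single outcomes, but postulate that a history is weighted by its squared norm [8,9].
- *Counting arguments.* These count branches chosen to have equal norm [10,11], or branches whose norm exceeds a threshold [12], or special states under a hypothesis of Cauchy-distributed noise [13].

In this article we obtain all three laws from eq. (1), applied to the eigenstates of a linear self-adjoint operator. To our knowledge this has not been done before. Section 2 treats arbitrary Hamiltonians and measurements by counting the states in a narrow energy shell. Section 3.1 removes the shell and all auxiliary labels, for two particular kinds of measurement. Section 3.2 determines the result of the count for a general medium.

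The mechanism has mathematical antecedents. The rate at which an eigenvalue condition varies with energy is a squared norm. This fact underlies the Wigner–Smith time delay [14], spectral averaging [15] and the level statistics of quantum graphs [16]. Rifkind and Virág [17] and Ducatez [18] used it to find the law of a typical eigenvector of a scalar disordered chain. The decomposition at a random cut point in eq. (11) below is analogous to theirs. What we add is an internal quantum system carried along the chain, and couplings for which the resulting law is exactly that of quantum measurement theory.

We put $\hbar=1$, and scalar products are antilinear in the first argument. We write $\operatorname{dist}(P,P')=\sup_A|P(A)-P'(A)|$. If $dP'/dP$ is proportional to a function with values in $[\rho_-,\rho_+]$, then $P'\ge(\rho_-/\rho_+)P$, and therefore

$$\operatorname{dist}(P,P')\le 1-\rho_-/\rho_+ .\tag{2}$$

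## 2. Stationary interaction problem and emergence of the evolving wavefunction

### 2.1. Existence equation, effective potential and the number of realisations

The first entity is any quantum system, with separable Hilbert space $\mathcal H$ and self-adjoint, possibly unbounded, Hamiltonian $h$. The second entity, the *medium*, has a coordinate $\xi\in[0,T]$ with $T=n+1$, and a two-valued spinor index. It also carries two kinds of conserved labels:

- a configuration $w=(w_1,\dots,w_n)\in\mathcal A^n$ of scatterers at the points $\xi=1,\dots,n$;
- a boundary parameter $\lambda\in\eta\mathbb Z$, with spacing $\eta>0$.

A scatterer in state $a\in\mathcal A$ acts through a bounded operator $M_a$ on $\mathcal H$. For finite $\mathcal A$, let $\mu$ be the uniform distribution on $\mathcal A$. The proofs apply equally to any probability space $(\mathcal A,\mu)$ and any measurable, uniformly bounded family $M_a$, with sums over $w$ replaced by integrals.

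For $\Psi=(u,v)\in L^2([0,T];\mathcal H\oplus\mathcal H)$, the existence equation is

$$H_{w,\lambda}\Psi\equiv\sigma_x\,(-i\partial_\xi+h)\,\Psi=E\Psi .\tag{3}$$

The matching and boundary conditions are

$$u(j+)=M_{w_j}u(j-),\qquad v(j-)=M_{w_j}^\dagger v(j+),\qquad j=1,\dots,n,\tag{4a}$$

$$v(T)=0,\qquad u(0)=\alpha\psi,\qquad \langle\psi,v(0)\rangle=-i\lambda\alpha .\tag{4b}$$

Here $\alpha\in\mathbb C$ is free, and the unit vector $\psi$ describes the preparation. The domain consists of the pairs satisfying (4) for which $e^{ih\xi}u$ and $e^{ih\xi}v$ have square-integrable derivatives between scatterers.

When $M_a=e^{-V_a}$ with $V_a$ Hermitian, eq. (4a) describes the Hermitian contact potential $-\sigma_yV_{w_j}\delta(\xi-j)$. A similar doubling of non-unitary transfer matrices relates monitored dynamics to localisation problems [19]. We do not require $M_a$ to be invertible.

The total Hamiltonian is $H=\bigoplus_{w,\lambda}H_{w,\lambda}$. A *realisation* is a joint eigenstate of $H$, $w$ and $\lambda$ with $|E|\le\delta$. Let $N_w$ be the number of realisations with configuration $w$. Equation (1) then defines a distribution

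$$P^{\delta,\eta}(dw)\propto N_w\,\mu^n(dw).$$

Neither $\mu$ nor the $M_a$ depend on $\psi$ or $h$.

Let $U(\xi,s)$, for $s\le\xi$, be the ordered product of the free propagators generated by $h$ and the operators $M_{w_j}$ met between $s$ and $\xi$. Put

$$g(\xi)=U(\xi,0)\psi,\qquad (Jf)(\xi)=\int_0^\xi U(\xi,s)f(s)\,ds .$$

With $C=\max(1,\sup_a\|M_a\|)$ we have $\|U\|\le C^n$, and hence $\|J\|\le B:=TC^n$. The vectors $g_j=g(j+)$ satisfy

$$g_0=\psi,\qquad g_j=M_{w_j}e^{-ih}g_{j-1},\qquad Z_w:=\|g\|^2=\sum_{j=0}^n\|g_j\|^2\ge1 .\tag{5}$$

**Theorem 1.** *Every $H_{w,\lambda}$ is self-adjoint. Let $\eta\le\delta\le1/(2B)$. Then every realisation, scaled so that $u(0)=\psi$, satisfies*

$$\sup_\xi\|\Psi(\xi)-(g(\xi),0)\|\le2\delta B^2 ,\tag{6}$$

*and the count of realisations satisfies*

$$\operatorname{dist}(P^{\delta,\eta},P^*)\le2\delta^2B^2+\frac{\eta}{\delta},\qquad P^*(dw):=\frac{Z_w\,\mu^n(dw)}{\int Z_{w'}\,\mu^n(dw')} .\tag{7}$$

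*Proof.* Write $H_{w,\lambda}\Psi=(\chi,\zeta)$. Integrate for $u$ from the left end and for $v$ from the right end. Conditions (4) become equivalent to

$$u=\alpha g+iJ\zeta,\qquad v=-iJ^\dagger\chi,\qquad \langle g,\chi\rangle=\lambda\alpha .\tag{8}$$

For two vectors in the domain, both $\langle H\Psi,\Psi'\rangle$ and $\langle\Psi,H\Psi'\rangle$ equal

$$\lambda\bar\alpha\alpha'+i\langle\chi,J\zeta'\rangle-i\langle J\zeta,\chi'\rangle .$$

The operator is therefore symmetric.

Now solve $(H_{w,\lambda}-E)\Psi=(f_1,f_2)$ for real $E$ with $|E|<1/B$. Inserting $\chi=Eu+f_1$ and $\zeta=Ev+f_2$ in (8) gives

$$(1-E^2JJ^\dagger)u=\alpha g+iJf_2+EJJ^\dagger f_1 .$$

The last relation in (8) then determines $\alpha$ uniquely, unless

$$\lambda=F_w(E):=E\,\langle g,(1-E^2JJ^\dagger)^{-1}g\rangle .\tag{9}$$

The power series of $F_w$ contains only odd powers. Its coefficients are nonnegative and the first is $Z_w$. Thus $F_w$ is odd and strictly increasing, and there is a real $E$ for which $H_{w,\lambda}-E$ is onto. A symmetric operator with this property is self-adjoint.

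Its spectrum in $(-1/B,1/B)$ consists of the root of (9), if there is one. That root is a simple eigenvalue, with eigenfunction

$$u=(1-E^2JJ^\dagger)^{-1}g,\qquad v=-iEJ^\dagger u .$$

For $|E|\le\delta$ we have $\|u\|\le\frac43\|g\|\le\frac43\sqrt T\,C^n$. At every point, $Jf$ and $J^\dagger f$ have norm at most $\sqrt T\,C^n\|f\|$. Since $u-g=E^2JJ^\dagger u$, the left side of (6) is at most $\frac43\delta BC^n(1+\delta B)\le2\delta B^2$.

Finally, $N_w$ is the number of $\lambda\in\eta\mathbb Z$ with $|\lambda|\le F_w(\delta)$. Hence

$$|N_w-2F_w(\delta)/\eta|\le1,\qquad \delta Z_w\le F_w(\delta)\le\frac{\delta Z_w}{1-\delta^2B^2}.$$

Because $Z_w\ge1$,

$$1-\frac{\eta}{2\delta}\le\frac{\eta N_w}{2\delta Z_w}\le1+\frac43\delta^2B^2+\frac{\eta}{2\delta}.$$

Equation (2) now gives (7). ∎

Equation (9) is the *effective potential equation* obtained by eliminating everything except the boundary amplitude. In agreement with [1], its dependence on energy controls the number of realisations. It does not, however, create solutions beyond the ordinary eigenstates. Its slope $Z_w$ sets the level spacing $\eta/Z_w$, so a configuration that supports a larger amplitude has more levels in the shell.

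### 2.2. Schrödinger evolution, reduction and Born's rule

We now pass to the sharp constraint $H\Psi=0$, by letting $\delta\to0$ and $\eta/\delta\to0$. By (6), each realisation becomes a single history $g(\xi)$. Between scatterers it obeys

$$i\,\partial_\xi g=hg$$

in the mild sense, and at a scatterer it is multiplied by $M_{w_j}$. The coordinate $\xi$ thus serves as time, as in [2–5]. It remains to identify the statistics of the reductions.

Call the medium *homogeneous* if

$$\int M_a^\dagger M_a\,\mu(da)=\kappa\,\mathbf 1$$

for some $\kappa>0$, and put $K_a=\kappa^{-1/2}M_ae^{-ih}$. Quantum measurement theory assigns to $k$ successive results the probability

$$P_k(dw_1\dots dw_k)=\|K_{w_k}\cdots K_{w_1}\psi\|^2\,\mu^k(dw).\tag{10}$$

Under $P_k$ the normalised state is a Markov chain. From the state $\phi$, the result $a$ occurs with probability $\|K_a\phi\|^2\mu(da)$, and the new state is $K_a\phi/\|K_a\phi\|$.

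**Theorem 2.** *For a homogeneous medium,*

$$P^*=\sum_{j=0}^n\pi_j\;P_j\otimes\mu^{\,n-j},\qquad \pi_j=\frac{\kappa^j}{1+\kappa+\dots+\kappa^n}.\tag{11}$$

*Let $\kappa\ge1$, $k\le n$ and $\eta\le\delta\le1/(2B)$. The distribution of the first $k$ results among all realisations differs from the Born law $P_k$ by at most*

$$\min\Big\{\frac{k}{n+1},\ \kappa^{k-n-1}\Big\}+2\delta^2B^2+\frac\eta\delta .\tag{12}$$

*If $\kappa<1$, the $P^*$-law of the first result tends to $\kappa P_1+(1-\kappa)\mu$ as $n\to\infty$. The condition $\kappa\ge1$ therefore cannot be dropped.*

*Proof.* By (5), $\|g_j\|^2=\kappa^j\|K_{w_j}\cdots K_{w_1}\psi\|^2$. Homogeneity gives $\int K_a^\dagger K_a\,d\mu=\mathbf 1$. Hence each $P_j$ is a probability measure, and its marginal on the first $k\le j$ results is $P_k$. Substitution in (7) gives (11).

Only the terms with $j<k$ can have a marginal different from $P_k$. For $\kappa\ge1$ the weights $\pi_j$ are nondecreasing, so these terms have total weight at most $k/(n+1)$. For $\kappa>1$ their total weight is $(\kappa^k-1)/(\kappa^{n+1}-1)\le\kappa^{k-n-1}$. Adding (7) gives (12).

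For $\kappa<1$ we have $\pi_0\to1-\kappa$, which proves the last assertion. ∎

*Every finite measurement is covered.* Given operators $L_1,\dots,L_p$ with $\sum_a L_a^\dagger L_a=\mathbf 1$, take $M_a=\sqrt{\kappa p}\,L_a$ with any $\kappa\ge1$. The $L_a$ may be projectors, and they need not commute with $h$. Equation (10) then contains Born's rule, the projection postulate and the interference between successive measurements. All of these have been obtained as ratios of integers.

*Spontaneous localisation is a special case.* Let $q$ be a particle coordinate on a torus, and let the label $a$ be a uniformly distributed point of the same torus. Take

$$M_a=e^{-V(q-a)},\qquad V(q)=\frac{|q|^2}{4s^2}-\text{const},$$

where $|q|$ is the distance from the origin and the constant makes the mean of $V$ zero. Translation invariance makes the medium homogeneous. By Jensen's inequality, $\kappa$, which is the mean of $e^{-2V}$, is at least $1$. No parameter has to be tuned.

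Each realisation then alternates between Schrödinger spreading and multiplication by a Gaussian. If $\phi$ is the state just before a scatterer, the count gives the next centre a probability density proportional to

$$\int e^{-|q-a|^2/2s^2}\,|\phi(q)|^2\,dq .$$

This is the hitting rule of Ghirardi, Rimini and Weber [8], with regularly spaced hits. It is also an exact version of the cycles of reduction and extension described qualitatively in [1]. The weighting of histories by squared norm, which is a postulate in [8,9], is here a density of levels.

## 3. The whole spectrum and universality of the counting law

### 3.1. One fixed Hamiltonian: Quantum jumps and measurement without random input

The construction of section 2 uses conserved labels, a boundary condition containing $\psi$, and a shell whose permitted width decreases exponentially with $n$ when $C>1$. We now show that Born's rule also governs *all* the eigenfunctions of one operator that has none of these features.

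Let $\mathcal H=\mathbb C^d$ with $d\ge2$. Fix $0<r<1$, $t=\sqrt{1-r^2}$ and $0<\varepsilon<1$. The medium is a chain of cells $j=0,\dots,n$, of the type known as a scattering zipper [20]. Each cell has two parts.

- A *forward line* $j<\xi<j+1$ carries an amplitude $u(\xi)\in\mathbb C^d$. The operator on it is $-i\partial_\xi+h$.
- A *return line* leads from $j+1$ back to $j$ through $m$ stages. A stage consists of $d$ parallel wires, one for each channel $x=1,\dots,d$, with the operator $-i\partial$ on each wire. Consecutive stages are joined by the unitary discrete Fourier matrix $\mathcal F$.

All return wires have lengths $\ell_e\in[1/m,(1+\varepsilon)/m]$. These lengths, together with the number $1$, are chosen rationally independent. At energy $E$, a stage multiplies the amplitude by $D=\operatorname{diag}(e^{iE\ell_e})$. The return amplitude $v$ therefore obeys

$$v(j+)=W_j\,v((j+1)-),\qquad W_j=D_{j,1}\mathcal F D_{j,2}\cdots\mathcal F D_{j,m}.$$

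The cells are joined at $j=1,\dots,n$ by identical mirrors:

$$u(j+)=t\,u(j-)+r\,v(j+),\qquad v(j-)=-r\,u(j-)+t\,v(j+).\tag{13}$$

At the right end we impose $v=u$. At the left end we impose $u(0+)=Sv(0+)$, where $S$ is a fixed unitary matrix with distinct eigenvalues. All junctions are unitary, so the resulting first-order operator $H$ is self-adjoint with discrete spectrum.

We consider two regimes, each with an associated group $\mathcal G$.

- **Measurement regime:** $h$ is diagonal, $m=1$, and $\mathcal G$ is the group of diagonal unitary matrices.
- **Chaotic regime:** $h$ is arbitrary, $m$ is large, and $\mathcal G=U(d)$.

Put $u_j=u(j+)$ and solve the junction conditions from right to left. This gives $v(j+)=R_ju_j$, with unitary reflection matrices

$$R_n=W_ne^{i(E-h)},\qquad R_{j-1}=W_{j-1}\,\frac{R_j-r}{1-rR_j}\,e^{i(E-h)},\tag{14}$$

and

$$u_j=K(R_j)\,e^{i(E-h)}u_{j-1},\qquad K(R)=t\,(1-rR)^{-1}.\tag{15}$$

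The remaining condition is $SR_0(E)c=c$, where $c=u_0$ is scaled to unit length.

Thus, *in every eigenfunction*, $e^{-iE\xi}u(\xi)$ obeys the Schrödinger equation exactly between the mirrors, and it jumps by $K(R_j)$ at the mirrors. Its history is specified by

$$\gamma=([c],R_1,\dots,R_n)\in\mathbb{CP}^{d-1}\times\mathcal G^n .$$

Let $dR$ be normalised Haar measure on $\mathcal G$. The Poisson expansion gives $K(R)^\dagger K(R)=\sum_{k\in\mathbb Z}r^{|k|}R^k$. Averaging over the overall phase of $R$ yields

$$\int K(R)^\dagger K(R)\,dR=\mathbf 1 .\tag{16}$$

The jump operators therefore form a quantum measurement.

Let $\nu$ be the law of a uniformly chosen eigenray of $SR$, where $R$ is Haar distributed on $\mathcal G$. Put $Z(\gamma)=\sum_{j=0}^n\|u_j\|^2$ and define

$$Q(d\gamma)=\frac{Z(\gamma)}{n+1}\,\nu(dc)\,dR_1\cdots dR_n .\tag{17}$$

By (16), the conditional law of $Q$ given $c$ is the mixture (11) with $\kappa=1$ and $\psi=c$. Its first $k$ jumps follow the Born law (10) to within $k/(n+1)$.

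**Theorem 3.** *List the positive eigenvalues of $H$ in increasing order, with multiplicity. Let $\gamma_1,\gamma_2,\dots$ be the histories of the corresponding eigenfunctions, with any choice of basis in multiple eigenspaces. In the measurement regime, and in the chaotic regime for $m\ge m_0(d,n,r,\varepsilon)$, the frequencies $N^{-1}\sum_{k\le N}\delta_{\gamma_k}$ converge weakly to a law $Q_\infty$, and*

$$\operatorname{dist}(Q_\infty,Q)\le\varepsilon .\tag{18}$$

*In the measurement regime, (18) remains true after conditioning on any event of positive probability.*

*Proof.* **Step 1: an auxiliary family.** Insert a phase $e^{i\theta_e}$ at the end of each return wire, and a common phase $e^{i\theta_*}$ at the end of each forward line. This defines operators $H(\theta)$ indexed by a torus, with $H(0)=H$. The matrices in (14) and (15) depend on $\theta$ and $E$ only through $\theta+E\omega$, where $\omega=(1,(\ell_e))$. Write $\mathbb E$ for the uniform average over $\theta$.

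In the measurement regime, the $W_j$ are independent and Haar distributed on $\mathcal G$ under this average.

In the chaotic regime they are independent. We claim that their law is absolutely continuous for large $m$ and tends to Haar measure in total variation. Consider the product $D_1\mathcal F\cdots D_m\mathcal F$, and let $G_i$ be the product of its first $i$ factors $D\mathcal F$, with $G_0=\mathbf 1$. The image of the differential of the product, translated to the identity, is

$$\sum_{i<m}\operatorname{Ad}(G_i)\,\mathfrak t,$$

where $\mathfrak t$ is the space of diagonal anti-Hermitian matrices.

Choose a word, of any length, for which this space has maximal dimension. Call the product of the word $G$. Appending further factors cannot enlarge the space. It therefore contains $\operatorname{Ad}(G)\mathfrak t$ and $\operatorname{Ad}(GD\mathcal F)\mathfrak t$ for every $D$.

The space $\operatorname{Ad}(\mathcal F)\mathfrak t$ contains a matrix with no zero entry. Conjugating this matrix by $D$ and integrating against characters of $D$ isolates each off-diagonal entry. Thus $\mathfrak t$ and the spaces $\operatorname{Ad}(D\mathcal F)\mathfrak t$ together span $\mathfrak u(d)$.

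For that word length, the product map is consequently a submersion at one point, and by analyticity at almost every point. Its law is absolutely continuous and dominates a positive multiple of Haar measure on some ball. Since $U(d)$ is compact and connected, a finite convolution power of this law dominates $b\,dR$ on the whole group, for some $b>0$. Each further block of that length reduces the distance from Haar measure by a factor at most $1-b$. This proves the claim.

In (14), $R_{j-1}$ is $W_{j-1}$ multiplied by an element of $\mathcal G$ that is independent of $W_{j-1}$. It follows that $R_0,\dots,R_n$ are independent Haar matrices, as in the random-phase model of localisation [21]. This holds exactly in the measurement regime, and in the total variation limit $m\to\infty$ in the chaotic regime.

In both regimes $SR_0$ has simple spectrum almost surely. In the chaotic regime this follows from absolute continuity. In the measurement regime, its discriminant is a trigonometric polynomial in the phases of $R_0$ that does not vanish at $R_0=\mathbf 1$.

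**Step 2: the velocity of the eigenphases.** Let $\Psi_{E,c}$ be the solution with $u_0=c$ that satisfies every condition except the one at the left end. Integrate by parts for two energies. The boundary terms cancel at all unitary junctions, leaving

$$(E'-E)\langle\Psi_{E,c},\Psi_{E',c}\rangle=-i\big(\langle R_0(E)c,R_0(E')c\rangle-1\big).$$

Letting $E'\to E$ gives the time-delay identity [14]

$$\|\Psi_{E,c}\|^2=-i\langle R_0c,\partial_ER_0\,c\rangle .$$

By Rellich's theorem [22], the analytic unitary family $SR_0(E)$ has analytic eigenphases $\varphi_p(E)$ and orthonormal eigenvectors $c_p(E)$, for $p=1,\dots,d$. The identity gives

$$\varphi_p'(E)=\|\Psi_{E,c_p}\|^2\in[\,2Z,\ (2+\varepsilon)Z\,].\tag{19}$$

The bounds hold because the amplitude vector has norm $\|u_j\|$ along the forward line of cell $j$ and in each stage of its return line. Moreover,

$$1\le Z\le(n+1)\Big(\frac{1+r}{1-r}\Big)^n .$$

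The number of eigenvalues of $H(\theta)$ in a unit interval is therefore uniformly bounded.

**Step 3: the average count.** For a continuous function $f$ of the history, put

$$N_f(\theta)=\sum_{E_k(\theta)\in[0,1)}f(\gamma_k).$$

Add a common angle $\beta$ to the phases of one stage of cell $0$. This multiplies $R_0$ by $e^{i\beta}$ and leaves $R_1,\dots,R_n$ and the $c_p$ unchanged. The eigenvalues are then the solutions of $\varphi_p(E)+\beta\in2\pi\mathbb Z$.

Average over $\beta$ and change variable from $\beta$ to $E$, which introduces the Jacobian $\varphi_p'(E)$. Then average over $\theta$, noting that $\theta+E\omega$ is uniform for each $E$. We obtain

$$\mathbb E N_f=\frac1{2\pi}\,\mathbb E\sum_{p=1}^d\|\Psi_{0,c_p}\|^2\,f([c_p],R_1,\dots,R_n).\tag{20}$$

The same computation applies with $f$ replaced by the indicator that $SR_0$ has a multiple eigenvalue. By Step 1, the right side is then zero. Thus, for almost every $\theta$, all eigenvalues in $[0,1]$ are simple, and the choice of eigenbasis does not affect (20). Averaging over $\beta$ also shows that, almost surely, neither endpoint is an eigenvalue.

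**Step 4: removal of the average.** At each such $\theta$, the implicit function theorem and (19) show that $N_f$ is continuous. Being bounded and almost everywhere continuous, $N_f$ is Riemann integrable.

The components of $\omega$ are rationally independent. Weyl's equidistribution theorem, used in this setting by Barra and Gaspard [16], therefore gives

$$\frac1X\int_0^XN_f(s\omega)\,ds\longrightarrow\mathbb EN_f .$$

Now $N_f(s\omega)$ is the sum of $f(\gamma_k)$ over the eigenvalues of $H$ itself in $[s,s+1)$. The integral thus equals $\sum_{0<E_k\le X}f(\gamma_k)+O(1)$. Dividing by the same expression for $f=1$ proves weak convergence, with

$$\int f\,dQ_\infty=\mathbb EN_f/\mathbb EN_1 .$$

**Step 5: comparison with $Q$.** By (19) and (2), replacing $\|\Psi\|^2$ by $2Z$ in (20) changes the normalised law by at most $\varepsilon/2$.

In the measurement regime, $R_0$ is Haar distributed and independent of $R_1,\dots,R_n$, so the new law is exactly $Q$. The bounds on the density ratio survive conditioning.

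In the chaotic regime, the new law tends to $Q$ in total variation as $m\to\infty$. This follows from Step 1 and the bounds on $Z$, which do not depend on $m$. Taking $m$ large proves (18). ∎

In the chaotic regime $\nu$ is uniform, and the jumps have a simple meaning. Write $R=\sum_xe^{i\vartheta_x}|e_x\rangle\langle e_x|$. Then

$$\|K(R)\phi\|^2\,dR=\sum_x|\langle e_x,\phi\rangle|^2\,\frac{1-r^2}{|1-re^{i\vartheta_x}|^2}\,dR .$$

The medium thus selects a basis independently of $\phi$. One of its vectors is then chosen with probability $|\langle e_x,\phi\rangle|^2$, and the corresponding phase is biased towards resonance. A typical eigenfunction undergoes a long sequence of such unsharp measurements, separated by exact Schrödinger evolution.

In the measurement regime the basis is fixed. Repeated measurements in a fixed basis are expected to produce complete reduction [23], and here this can be bounded explicitly. Let

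$$p_x=A_x/Z,\qquad A_x=\sum_{j=0}^n|u_j(x)|^2 ,$$

so that $p_x$ is the share of the forward intensity carried by channel $x$. Put

$$\rho=\frac1{2\pi}\int_0^{2\pi}\frac{t\,d\vartheta}{|1-re^{i\vartheta}|},\qquad \Delta_n=\frac{d-1}{2(n+1)(1-\rho)^2}.$$

By (16) and the strict Cauchy–Schwarz inequality, $\rho<1$.

**Corollary.** *In the measurement regime,*

$$\mathbb E_Q[\,p_x\mid c\,]=|c_x|^2,\qquad \mathbb E_Q\big[\,1-\max_xp_x\mid c\,\big]\le\Delta_n .\tag{21}$$

*Consequently, under $Q_\infty$ and given the incoming amplitude $c$, channel $x$ carries the largest share with probability $|c_x|^2$, up to an error at most $\Delta_n+\varepsilon$.*

*Proof.* Let $\mathbb E_0$ denote the Haar average over $R_1,\dots,R_n$ at fixed $c$. Under $\mathbb E_0$ the channels are independent. We have $\mathbb E_0|u_j(x)|^2=|c_x|^2$ and $\mathbb E_0|u_j(x)|=|c_x|\rho^j$. The first relation and (17) give the first part of (21). The second gives $\mathbb E_0\sqrt{A_x}\le|c_x|/(1-\rho)$.

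Since $Z\ge2\sqrt{A_xA_y}$ for $x\ne y$,

$$\mathbb E_Q\Big[1-\sum_xp_x^2\,\Big|\,c\Big]=\frac1{n+1}\sum_{x\ne y}\mathbb E_0\frac{A_xA_y}{Z}\le\frac{\sum_{x\ne y}|c_x||c_y|}{2(n+1)(1-\rho)^2}\le\Delta_n .$$

Also $\sum_xp_x^2\le\max_xp_x$, which proves the second part of (21).

Finally, the indicator that $x$ is the dominant channel, with ties broken by any fixed rule, differs from $p_x$ by at most $1-\max_yp_y$. The conditional form of (18) completes the proof. ∎

Most eigenfunctions of a long chain therefore occupy essentially one channel, although they enter the chain as superpositions. The outcome varies deterministically with the serial number of the eigenfunction, and its frequency obeys Born's rule. Preparation here means selecting eigenfunctions by their value of $c$. Any prescribed state belongs to the support of $\nu$ if it is chosen as an eigenvector of $S$.

### 3.2. Arbitrary medium and the universal form of the emerging dynamics

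We return to section 2. Homogeneity resembles the completeness relation of measurement theory, so one might suspect that part of the answer was assumed. In finite dimension the assumption can be removed.

Let $\dim\mathcal H=d<\infty$, and put

$$\mathsf A_a=M_ae^{-ih},\qquad \Phi(X)=\int\mathsf A_a^\dagger X\mathsf A_a\,\mu(da).$$

Call the medium *primitive* if some power of $\Phi$ maps every nonzero positive semidefinite matrix to a positive definite one.

We use the Perron–Frobenius theorem for such maps [24]. The spectral radius $\kappa$ of $\Phi$ is positive. It is an algebraically simple eigenvalue and the only eigenvalue of that modulus. Its left and right eigenvectors are positive definite. In particular,

$$\kappa^{-j}\Phi^j(\mathbf 1)\to G>0,\qquad \Phi(G)=\kappa G .$$

**Theorem 4.** *For a primitive medium, define*

$$K_a=\kappa^{-1/2}G^{1/2}\mathsf A_aG^{-1/2},\qquad \psi_G=\frac{G^{1/2}\psi}{\|G^{1/2}\psi\|}.$$

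*Then $\int K_a^\dagger K_a\,d\mu=\mathbf 1$. If $\kappa\ge1$, then for each $k$ the $P^*$-law of the first $k$ results converges in total variation, as $n\to\infty$, to the Born law (10) for these operators and the initial state $\psi_G$. The condition $\kappa\ge1$ holds whenever $\int\ln|\det M_a|\,d\mu\ge0$. In particular, it holds for every traceless Hermitian coupling $M_a=e^{-V_a}$.*

*Proof.* The completeness relation is a restatement of $\Phi(G)=\kappa G$.

Put $\Sigma_n=\sum_{i=0}^n\Phi^i(\mathbf 1)$ and $s_n=\sum_{i=0}^n\kappa^i$. Integrating (7) over $w_{k+1},\dots,w_n$ gives the following density of the first $k$ results with respect to $\mu^k$:

$$\frac{\sum_{j<k}\|g_j\|^2+\langle g_k,\Sigma_{n-k}\,g_k\rangle}{\langle\psi,\Sigma_n\psi\rangle}.$$

For $\kappa\ge1$ we have $s_n\to\infty$. Hence $\Sigma_n/s_n\to G$, and also $s_{n-k}/s_n\to\kappa^{-k}$. The density therefore converges uniformly to

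$$\kappa^{-k}\,\frac{\langle g_k,Gg_k\rangle}{\langle\psi,G\psi\rangle}=\|K_{w_k}\cdots K_{w_1}\psi_G\|^2 .$$

For the last assertion, take the trace of the completeness relation. The arithmetic–geometric mean inequality and Jensen's inequality give

$$1=\frac1d\int\operatorname{tr}K_a^\dagger K_a\,d\mu\ \ge\int|\det K_a|^{2/d}\,d\mu\ \ge\ \kappa^{-1}\exp\Big(\frac2d\int\ln|\det M_a|\,d\mu\Big).$$

Thus $\kappa\ge1$ under the stated condition. ∎

The change of scalar product by $G$ is the quantum Doob transform, familiar from the study of rare trajectories [25]. Here it is imposed by the count. Under the hypotheses of Theorem 4, the choice of coupling determines which measurement is performed, but the limiting law is always a Born law. Conversely, by Theorem 2, every finite measurement arises from some medium. This is a precise form of the universality proposed in [1].

## 4. Conclusion: What the counting of realisations explains

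The rule $\alpha_r=N_r/N_\Re$ becomes a quantitative theory when realisations are taken to be the eigenstates of eq. (3) or of the chain in section 3.1. Each eigenstate contains one history, made of Schrödinger evolution and reductions. The numbers of eigenstates give the joint Born probabilities of those reductions.

This adds reduction and probability to the derivations of time evolution in [2–5]. It replaces the state-dependent, non-Hermitian ensemble of [6] by a linear self-adjoint operator. It derives the weighting postulated in [8,9]. In contrast to [10–12], the objects counted are not defined or selected by their norm. The exponent two comes from self-adjointness, through eqs. (9) and (19).

The result has definite limits. Equal weighting of eigenstates is a postulate, of the same kind as the microcanonical one. The system Hamiltonian and the first-order kinetic term of the medium are inputs, and the coordinate $\xi$ is read as time. Arbitrary sequences of non-commuting measurements are obtained only in the narrow shell of section 2, with exactly conserved labels. The whole-spectrum theorem covers a fixed basis or a basis selected by the medium. Nothing proved here shows that nature contains such a medium, or supports the claims of [1] about particle structure, relativity or quantum computation. Within these limits, the three laws of the wavefunction follow from one eigenvalue problem and the counting of its solutions.
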